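\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)},itemsep=1pt,topsep=4pt}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\DPic}{DPic}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\silt}{silt}
\DeclareMathOperator{\thick}{thick}
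\DeclareMathOperator{\Coker}{Coker}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lo}{\otimes^{\mathbf L}}

\title{Derived equivalence classes and silting complexes\\ of centralizer matrix algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\footnotesize
\textbf{Abstract.}
Let $A$ be the centralizer of a square matrix over any field. We show that every algebra derived equivalent to $A$ is itself the centralizer of a matrix, and is the endomorphism algebra of a tilting $A$-module of projective dimension at most one. We also classify all silting complexes over $A$. For a primary block with $s$ distinct exponents, the basic ones correspond bijectively to pairs consisting of a braid on $s$ strands and a weakly decreasing sequence of $s$ integers. The tilting complexes are those with a constant sequence. Moreover, $A$ is silting-discrete, the equivalences exchanging adjacent gaps satisfy the braid relations, and the derived Picard group of a primary block is the product of $\Z$, a mixed braid group and the automorphism group of the center.

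\smallskip\noindent
\textbf{2020 Mathematics Subject Classification.} Primary 16E35, 16G10; Secondary 15A27, 20F36.

\smallskip\noindent
\textbf{Keywords.} centralizer matrix algebra; derived equivalence; tilting module; silting complex; braid group; derived Picard group.
\end{quote}

\section{Introduction}

Let $R$ be a field and $c\in M_n(R)$. The matrices commuting with $c$ form the \emph{centralizer matrix algebra} $S_n(c,R)$. It is the endomorphism algebra of the $R[x]$-module $R^n$ on which $x$ acts through $c$. Denote by $\Irr(c)$ the set of monic irreducible divisors of the minimal polynomial of $c$. Let $f\in\Irr(c)$, and let $f^{q_1},\ldots,f^{q_s}$, with $q_1<\cdots<q_s$, be the distinct powers of $f$ among the elementary divisors of $c$. The \emph{gap word} of $c$ at $f$ is
$$g_c(f):=(q_1,q_2-q_1,\ldots,q_s-q_{s-1}).$$

Li and Xi decided when two centralizer matrix algebras are derived equivalent: the local factors of their centers must match, and corresponding gap words must agree up to order (see \cite[Theorem~1.1]{LX}). Hu, Ma, Zhang and Zhao proved that in this case one algebra is obtained from the other by a single tilting module of projective dimension at most one (see \cite[Theorem~1.1]{HMZZ}). Both theorems assume that \emph{both} algebras are centralizer matrix algebras. They leave open whether a tilting complex can lead out of this class. Our first result removes the assumption on the second algebra.

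\begin{theorem}\label{thm:A}
Let $A=S_n(c,R)$, and let $B$ be an arbitrary $R$-algebra. Then the following conditions are equivalent.
\begin{enumerate}
\item $B$ is derived equivalent to $A$.
\item $B\simeq S_m(d,R)$ for some $m$ and some $d\in M_m(R)$ such that $\Irr(d)=\Irr(c)$ and $g_d(f)$ is a permutation of $g_c(f)$ for every $f\in\Irr(c)$.
\item $B\simeq\End_A(T)$ for a tilting $A$-module $T$ of projective dimension at most one.
\end{enumerate}
In particular, the class of centralizer matrix algebras is closed under derived equivalence.
\end{theorem}

Theorem~\ref{thm:A} describes the algebras in the derived equivalence class. One would also like to know all the complexes that produce them and, more generally, all silting complexes. This can be done block by block. Fix a monic irreducible polynomial $f$ and a word $g\in\Z_{>0}^s$, and put
$$q_k(g)=g_1+\cdots+g_k,\qquad A_g=\End_{R[x]}\Bigl(\bigoplus_{k=1}^sR[x]/(f^{q_k(g)})\Bigr),\qquad \cO=R[x]/(f^{q_s(g)}).$$
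Each block of a centralizer matrix algebra is Morita equivalent to some $A_g$. The symmetric group $\Sigma_s$ acts on words by $(gw)_j=g_{w(j)}$. We write $\Br_s$ for the braid group on $s$ strands, $\bar b\in\Sigma_s$ for the permutation of a braid $b$, and $\Z^s_{\geq}$ for the set of integer sequences $\lambda_1\geq\cdots\geq\lambda_s$.

\begin{theorem}\label{thm:B}
Every centralizer matrix algebra is silting-discrete. For the block $A_g$, the following statements hold.
\begin{enumerate}
\item There is an explicit bijection $(b,\lambda)\mapsto T_{b,\lambda}$ from $\Br_s\times\Z^s_{\geq}$ to the set of isomorphism classes of basic silting complexes.
\item $T_{b,\lambda}$ is tilting if and only if $\lambda$ is constant.
\item The complexes $T_b:=T_{b,0}$ satisfy $\End(T_b)\simeq A_{g\bar b}$, and $T_b\geq T_{b'}$ holds if and only if $b^{-1}b'$ is a positive braid.
\end{enumerate}
\end{theorem}

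The endomorphism algebra of every $T_{b,\lambda}$ is given in Theorem~\ref{thm:silting}. The final remark of \cite{HMZZ} asks whether, for an arbitrary gap word, reduced mutation paths with the same endpoints induce isomorphic derived equivalences. The next theorem answers this affirmatively and determines all standard autoequivalences. Let $\Br_g:=\{b\in\Br_s\mid g\bar b=g\}$.

\begin{theorem}\label{thm:C}
For each $w\in\Sigma_s$ there is an explicit $A_{gw}$-$A_g$-bimodule $I_w^g$, which is a tilting $A_g$-module with endomorphism algebra $A_{gw}$, such that
$$I_v^{gw}\Lo_{A_{gw}}I_w^g\simeq I_{wv}^g\qquad\text{whenever }\ell(wv)=\ell(w)+\ell(v).$$
Moreover, the derived Picard group of $A_g$ is
$$\DPic(A_g)\simeq\Z\times\Br_g\times\Aut_R(\cO).$$
\end{theorem}

The closest earlier results on tilting complexes treat $f=x$ and $g=(1,\ldots,1)$, where $A_g$ is the Auslander algebra of $R[x]/(x^s)$. In that case Iyama and Zhang described the classical tilting modules as ideals indexed by $\Sigma_s$ (see \cite{IZ}), and Geuenich constructed the braid group action (see \cite{Ge}). Sauter then classified the tilting complexes and computed the derived equivalence class and the derived Picard group (see \cite[Theorems~1.1 and~1.2]{Sa}). Our results contain hers, and our bimodules $I_w^g$ generalize the ideals of \cite{IZ}. For $g=(1,1)$ the algebra is derived-discrete and its silting theory is known (see \cite{BPP}).

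To our knowledge, silting-discreteness and the classification of silting complexes are new even for the Auslander algebras with general $s$. Sauter realizes these as idempotent subalgebras of preprojective algebras of type $\mathbb A_{2s-1}$. Silting-discreteness cannot be inherited from the latter, since they are not silting-discrete for $s\geq3$ (see \cite[Theorem~A.1]{Ka}).

Our main tool is an exact sequence, obtained from the commutator map $u\mapsto cu-uc$, which compares perfect complexes over $A$ with complexes of $R[x]$-modules. It shows that the endomorphism algebra of a silting complex can be computed over $R[x]$. The passage from mutations to braids follows the general strategy of Aihara and Mizuno \cite{AM}; compare also \cite{BT,Au}. The proofs do not rely on the classification theorems of \cite{LX,HMZZ,Sa}.

Section~\ref{sec:prelim} recalls the standard results that we need. Section~\ref{sec:duality} establishes the exact sequence and silting-discreteness. Section~\ref{sec:bimodules} constructs the bimodules $I_w^g$. In Section~\ref{sec:tilting} we classify the tilting complexes and prove Theorem~\ref{thm:A}. Sections~\ref{sec:silting} and~\ref{sec:picard} complete the proofs of Theorems~\ref{thm:B} and~\ref{thm:C}.

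All isomorphisms of algebras and all equivalences are $R$-linear, and $D=\Hom_R(-,R)$. Modules are finite-dimensional right modules unless stated otherwise. A matrix is similar to its transpose, so $S_n(c,R)\simeq S_n(c,R)^{\op}$. Hence Theorem~\ref{thm:A} also holds for left modules, with $\End_A(T)^{\op}$ in (3), which is the convention of \cite{HMZZ}. We put $[k]=\{1,\ldots,k\}$ and $(j,k]=[k]\setminus[j]$.

\section{Preliminaries}\label{sec:prelim}

This section fixes the notation and states the results quoted later.

\subsection{Silting complexes and mutation}

Let $A$ be a finite-dimensional algebra, and let $\per A$ be the bounded homotopy category of finitely generated projective $A$-modules. Morphisms are taken in $\per A$ when no subscript is given. An object $T$ is \emph{presilting} if $\Hom(T,T[i])=0$ for $i>0$. It is \emph{silting} if also $\thick T=\per A$, and \emph{tilting} if furthermore $\Hom(T,T[i])=0$ for $i<0$. A \emph{tilting module} is a module of finite projective dimension which is tilting in $\per A$. By Rickard's theorem, the algebras derived equivalent to $A$ are the endomorphism algebras of the tilting complexes (see \cite[Theorem~6.4]{R1}).

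Let $\silt A$ be the set of isomorphism classes of basic silting complexes. Write $T\geq U$ if $\Hom(T,U[i])=0$ for all $i>0$. This is a partial order (see \cite[Theorem~2.11]{AI}), and $A$ is \emph{silting-discrete} if all its intervals are finite.

Let $T=\bigoplus_kT_k\in\silt A$ with each $T_k$ indecomposable, and let $\Theta$ be a set of indices. Put $T'=\bigoplus_{k\in\Theta}T_k$ and $T''=\bigoplus_{k\notin\Theta}T_k$. Choose a triangle
\begin{equation}\label{eq:mutation}
T'\longrightarrow N\longrightarrow C\longrightarrow T'[1]
\end{equation}
whose first map is a left $\add T''$-approximation. The \emph{mutation} $\mu_\Theta T$ is the basic object with additive closure $\add(T''\oplus C)$. It does not depend on the approximation. We write $\mu_k$ for $\mu_{\{k\}}$.

\begin{proposition}\label{prop:facts}
Let $T\in\silt A$.
\begin{enumerate}
\item The classes $[T_k]$ form a basis of $K_0(\per A)$ \textup{(see \cite[Theorem~2.27]{AI})}.
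\item For $\Theta\neq\emptyset$, the complex $\mu_\Theta T$ is silting and $\mu_\Theta T<T$. The lower covers of $T$ are the $\mu_kT$ \textup{(see \cite[Theorem~2.31, Proposition~2.33 and Theorem~2.35]{AI})}.
\item If $T\geq U\geq T[1]$ in $\silt A$, then $U$ is the cone of a morphism in $\add T$ \textup{(see \cite[Proposition~2.23]{AI})}.
\item A two-term presilting complex is determined up to isomorphism by its class in $K_0(\per A)$ \textup{(see \cite[Theorem~6.5]{DIJ})}.
\item $A$ is silting-discrete if and only if $\{U\in\silt A\mid T\geq U\geq T[1]\}$ is finite for every $T\in\silt A$ \textup{(see \cite[Theorem~2.4]{AM})}.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:meet}
Let $T,U\in\silt A$ with $U\leq T$. Then $U\leq\mu_\Theta T$ if and only if the top of the $\End(T)$-module $\Hom(T,U)$ has no simple summand with index in $\Theta$. In particular, $U\leq\mu_iT$ and $U\leq\mu_jT$ together imply $U\leq\mu_{\{i,j\}}T$.
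\end{lemma}

\begin{proof}
By \eqref{eq:mutation}, we have $\Hom(C,U[i])=0$ for $i\geq2$, and $\Hom(C,U[1])$ is the cokernel of $\Hom(N,U)\to\Hom(T',U)$. This cokernel vanishes exactly when every morphism $T'\to U$ factors through $\add T''$, that is, when $\Hom(T,U)$ is generated by $\Hom(T'',U)$. Now apply Nakayama's lemma.
\end{proof}

\subsection{Braid groups and derived Picard groups}

Let $\sigma_1,\ldots,\sigma_{s-1}$ be the standard generators of $\Br_s$, with images $s_i=(i,i+1)$ in $\Sigma_s$. A braid is \emph{positive} if it is a possibly empty product of the $\sigma_i$. We write $b\preceq b'$ if $b^{-1}b'$ is positive. Let $\ell$ be the length function of $\Sigma_s$, and let $\sigma_w$ be the positive braid given by any reduced expression of $w$. For $\Theta\subseteq[s-1]$, let $w_\Theta$ be the longest element of $\langle s_i\mid i\in\Theta\rangle$ and put $\Delta_\Theta=\sigma_{w_\Theta}$. Then $\sigma_i\preceq\Delta_\Theta$ for $i\in\Theta$. We abbreviate $w_0=w_{[s-1]}$ and $\Delta=\Delta_{[s-1]}$. For every braid $b$, the braid $\Delta^kb$ is positive for all large $k$ (see \cite[Chapter~6]{KT}).

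A bounded complex $X$ of $B$-$A$-bimodules is invertible for the derived tensor product if and only if $X_A$ is a tilting complex and the natural map $B\to\End(X_A)$ is bijective (see \cite{R2,Ke}). In that case $-\Lo_BX:\per B\to\per A$ is an equivalence. The isomorphism classes of invertible complexes of $A$-bimodules form the \emph{derived Picard group} $\DPic(A)$. Twisting the regular bimodule embeds $\Out(A)$ in $\DPic(A)$. Two elements $X,Y\in\DPic(A)$ are isomorphic in $\per A$ if and only if $Y\in\Out(A)X$ (see \cite[Proposition~2.3]{RZ}).

\subsection{Primary blocks}

Let $\cD$ be the bounded derived category of all $R[x]$-modules. As $R[x]$ is hereditary, every object of $\cD$ is the direct sum of its shifted cohomology modules.

The primary decomposition of $R^n$ shows that $S_n(c,R)$ is Morita equivalent to the product of the algebras $A_{g_c(f)}$ for $f\in\Irr(c)$, each formed with its own polynomial $f$. When we work in one block, we fix $f$ and $g\in\Z_{>0}^s$ and put
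$$\delta=\deg f,\qquad r=q_s(g),\qquad M(a)=R[x]/(f^a),\qquad M_g=\bigoplus_{k=1}^sM(q_k(g)).$$
Thus $A_g=\End_{R[x]}(M_g)$, and its center is $\cO=M(r)$. Let $e_k\in A_g$ be the projection onto the $k$th summand. Put $P_k=e_kA_g$ and $P_0=0$. Evaluation at $1$ identifies $A_ge_s$ with the left module $M_g$. The algebra $A_g$ is basic. It determines $g$, because $\dim_R\End(P_k)=\delta q_k(g)$.

\begin{lemma}\label{lem:ext}
Let $a,p\geq1$. The classes in $\Ext^1_{R[x]}(M(a),M(p))$ with cyclic middle term form a single orbit under $\Aut(M(p))$. For such a class $\xi$ and $p'\leq p$, the map
$$\Hom_{R[x]}(M(p),M(p'))\longrightarrow\Ext^1_{R[x]}(M(a),M(p')),\qquad u\longmapsto u_*\xi,$$
is surjective.
\end{lemma}

\begin{proof}
We have $\Ext^1_{R[x]}(M(a),Y)\simeq Y/f^aY$ naturally in $Y$. The class of $y$ has middle term $(R[x]\oplus Y)/\langle(f^a,-y)\rangle$. For $Y=M(p)$, this is cyclic exactly when $y$ is a unit of $M(p)$. Both assertions follow.
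\end{proof}

\section{A duality sequence for centralizer matrix algebras}\label{sec:duality}

In this section we compare $\per A$ with $\cD$ and deduce silting-discreteness. Let $V$ be a finite-dimensional $R[x]$-module, let $A=\End_{R[x]}(V)$, and set
$$F=-\Lo_AV:\per A\longrightarrow\cD.$$
The functor $-\otimes_AV$ identifies the projective $A$-modules with $\add V$. So we may regard an object of $\per A$ as a bounded complex over $\add V$, and $F$ sends it to the same complex viewed in $\cD$.

The following sequence has the shape familiar from relative Calabi--Yau structures (see \cite{BD}), but its proof is elementary.

\begin{proposition}\label{prop:duality}
For $X,Y\in\per A$ there is an exact sequence
$$D\Hom(Y,X[2])\longrightarrow\Hom(X,Y)\xrightarrow{\ F\ }\Hom_{\cD}(FX,FY)\longrightarrow D\Hom(Y,X[1]).$$
\end{proposition}

\begin{proof}
For $U,U'\in\add V$, define $\partial(u)=xu-ux$ on $\Hom_R(U,U')$. The trace pairing between $\Hom_R(U,U')$ and $\Hom_R(U',U)$ is perfect, and $\operatorname{tr}(v\,\partial(u))=-\operatorname{tr}(\partial(v)\,u)$. Hence there is an exact sequence
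\begin{equation}\label{eq:four}
0\to\Hom_{R[x]}(U,U')\to\Hom_R(U,U')\xrightarrow{\ \partial\ }\Hom_R(U,U')\to D\Hom_{R[x]}(U',U)\to0,
\end{equation}
which is natural in $U$ and $U'$.

Regard $X,Y$ as complexes over $\add V$. Then $\partial$ is a chain endomorphism of the total complex $H=\Hom_R^\bullet(X,Y)$, and \eqref{eq:four} gives
$$H^i(\ker\partial)=\Hom(X,Y[i]),\qquad H^i(\Coker\partial)\simeq D\Hom(Y,X[-i]).$$
Every $R[x]$-module $U$ has the functorial free resolution
$$0\longrightarrow R[x]\otimes_RU\xrightarrow{\ x\otimes1-1\otimes x\ }R[x]\otimes_RU\longrightarrow U\longrightarrow0.$$
Applying it to $X$, we see that $K=\operatorname{Cone}(\partial)[-1]$ computes $\mathbf R\!\Hom_{R[x]}(FX,FY)$, and that the inclusion $\ker\partial\to K$ induces $F$ on cohomology. The quotient $K/\ker\partial$ is the shifted cone of the injection $H/\ker\partial\to H$. It is therefore quasi-isomorphic to $(\Coker\partial)[-1]$. The long exact cohomology sequence gives the result.
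\end{proof}

\begin{corollary}\label{cor:ff}
Let $X,Y,T\in\per A$.
\begin{enumerate}
\item If $\Hom(Y,X[i])=0$ for all $i$, then $F:\Hom(X,Y[i])\to\Hom_\cD(FX,FY[i])$ is bijective for all $i$.
\item If $T$ is presilting, then $F:\Hom(T,T[i])\to\Hom_\cD(FT,FT[i])$ is bijective for all $i\leq0$. In particular, $F$ is fully faithful on $\add T$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:duality} to the pairs $(X,Y[i])$ and $(T,T[i])$. In both cases the outer terms vanish.
\end{proof}

From now on we take $V=M_g$, and write $F_g$ for $F$ if the word has to be specified. Since $M_g\simeq A_ge_s$, we have
\begin{equation}\label{eq:Fe}
FX\simeq Xe_s,\qquad H^i(FX)\simeq\Hom(P_s,X[i]).
\end{equation}
Consider the Euler form $\chi(X,Y)=\sum_i(-1)^i\dim_R\Hom(X,Y[i])$ on $K_0(\per A_g)$. It satisfies $\chi(P_j,P_k)=\delta\min\{q_j(g),q_k(g)\}$. In the basis $[P_k]-[P_{k-1}]$ it is therefore diagonal, with entries $\delta g_k$. Thus $\chi$ is symmetric and positive definite.

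Let $\cS_g$ be the set of all $U\in\silt A_g$ such that $FU$ has cohomology only in degree zero.

\begin{lemma}\label{lem:shape}
The following statements hold in $\per A_g$.
\begin{enumerate}
\item If $X$ is indecomposable and presilting, then $FX\simeq M(a)[m]$ with $1\leq a\leq r$ and $m\in\Z$, and $\chi(X,X)=\delta a$.
\item A basic silting complex is tilting if and only if one of its shifts lies in $\cS_g$.
\item If $U\in\cS_g$, then $M(r)$ is a direct summand of $FU$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Corollary~\ref{cor:ff}(2), the ring $\End_\cD(FX)$ is local. Hence $FX$ is a shift of an indecomposable $\cO$-module. The same corollary gives $\Hom(X,X[i])=0$ for $i<0$, so $\chi(X,X)=\dim_R\End(M(a))=\delta a$.

(2) Between any two nonzero $\cO$-modules there is a nonzero homomorphism. Hence $\Hom_\cD(FT,FT[i])$ vanishes for all $i<0$ exactly when $FT$ has cohomology in a single degree. Now use Corollary~\ref{cor:ff}(2).

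(3) Let $U_1,\ldots,U_s$ be the indecomposable summands of $U$. Write $FU_k\simeq M(a_k)$, with $a_s$ maximal. By (2), Corollary~\ref{cor:ff}(2) and \eqref{eq:Fe},
$$\chi(U_s,U_k)=\delta a_k=\chi(P_s,U_k)\qquad(1\leq k\leq s).$$
The $[U_k]$ form a basis and $\chi$ is nondegenerate, so $[U_s]=[P_s]$. Thus $\delta a_s=\chi(P_s,P_s)=\delta r$.
\end{proof}

Part (2) already shows that the endomorphism algebra of any tilting complex over $A_g$ is the endomorphism algebra of an $R[x]$-module. Part (1) yields the following finiteness result.

\begin{theorem}\label{thm:discrete}
Every centralizer matrix algebra is silting-discrete.
\end{theorem}

\begin{proof}
The silting poset of a product is the product of the silting posets, so it suffices to treat $A_g$. By Lemma~\ref{lem:shape}(1), every indecomposable presilting complex $X$ satisfies $\chi(X,X)\leq\delta r$. Since $\chi$ is positive definite, only finitely many classes in $K_0(\per A_g)$ satisfy this inequality. A basic silting complex has $s$ indecomposable summands. Hence the set $\{[U]\mid U\in\silt A_g\}$ is finite.

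Fix $T\in\silt A_g$. By Proposition~\ref{prop:facts}(5), it remains to show that a basic silting complex $U$ with $T\geq U\geq T[1]$ is determined by $[U]$. Choose a triangle
$$T^1\xrightarrow{\ u\ }T^0\xrightarrow{\ p\ }U\longrightarrow T^1[1]$$
with $T^0,T^1\in\add T$ and $u$ in the radical. Let $v:T^1\to T^0$ be any morphism. As $\Hom(U,U[1])=0$, the map $pv$ factors through $u$. As $\Hom(T^0,T^1[1])=0$, we may write $pv=p\alpha u$ with $\alpha\in\End(T^0)$. Then $v=\alpha u+u\beta$ for some $\beta\in\End(T^1)$.

This says that $\Hom(T,u)$ is a two-term presilting complex over $\End(T)$. It is minimal because $u$ is radical. By Proposition~\ref{prop:facts}(1), its class is determined by $[U]=[T^0]-[T^1]$. Proposition~\ref{prop:facts}(4) and minimality now show that $[U]$ determines $u$ up to isomorphism. Hence it determines $U$.
\end{proof}

\section{Tilting bimodules for primary centralizer matrix algebras}\label{sec:bimodules}

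We now construct the bimodules $I_w^g$ and prove the first assertion of Theorem~\ref{thm:C}. This attaches a derived equivalence to every braid.

\subsection{Gap exchanges}

For $J\subseteq[s]$, put $g(J)=\sum_{j\in J}g_j$ and $M_J=M(g(J))$. For $J,K\subseteq[s]$, define
$$\cU_g(J,K)=\{u\in\Hom_{R[x]}(M_J,M_K)\mid u(M_J)\subseteq f^{g(K\setminus J)}M_K\}.$$
This is a cyclic $R[x]$-module of length $g(J\cap K)$. It is generated by the map $\gamma_{J,K}$ sending $1$ to $f^{g(K\setminus J)}$. If one of $J,K$ contains the other, then $\cU_g(J,K)=\Hom_{R[x]}(M_J,M_K)$. Since $L\setminus J\subseteq(L\setminus K)\cup(K\setminus J)$, these spaces are closed under composition. Consequently,
$$P^g(K):=\bigoplus_{j=1}^s\cU_g([j],K)\subseteq\Hom_{R[x]}(M_g,M_K)$$
is a right $A_g$-module, and each element of $\cU_g(K,L)$ induces a homomorphism $P^g(K)\to P^g(L)$. We have $P^g([k])=P_k$ and $P^g(K)e_s\simeq M_K$. The superscript $g$ is omitted when it is clear.

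The next lemma lifts the exchange sequences of $R[x]$-modules in \cite[Lemma~2.11]{LX} to the modules $P(K)$.

\begin{lemma}\label{lem:exchange}
Let $L,J_1,J_2\subseteq[s]$ be pairwise disjoint, and suppose that every element of $J_1$ is smaller than every element of $J_2$. Put $K_1=L\cup J_1$, $K_2=L\cup J_2$ and $N=L\cup J_1\cup J_2$. Then the sequence
$$0\to P(K_1)\xrightarrow{\ (-\gamma_{K_1,L},\,\gamma_{K_1,N})^{\mathsf T}\ }P(L)\oplus P(N)\xrightarrow{\ (\gamma_{L,K_2},\,\gamma_{N,K_2})\ }P(K_2)\to0$$
is exact.
\end{lemma}

\begin{proof}
Both composites $M_{K_1}\to M_{K_2}$ send $1$ to $f^{g(J_2)}$, so the sequence is a complex. The first map is injective because $\gamma_{K_1,N}$ is.

Consider the component indexed by $J=[j]$. By hypothesis, $J\cap J_2=\emptyset$ or $J_1\subseteq J$. In the first case $\gamma_{J,K_2}=\gamma_{L,K_2}\gamma_{J,L}$, and in the second case $\gamma_{J,K_2}=\gamma_{N,K_2}\gamma_{J,N}$. Thus the second map is surjective. Exactness in the middle follows from the equality of lengths
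$$g(J\cap K_1)+g(J\cap K_2)=g(J\cap L)+g(J\cap N).\qedhere$$
\end{proof}

Taking $L=\emptyset$, we obtain for $0\leq j<k\leq s$ the projective resolution
\begin{equation}\label{eq:interval}
0\longrightarrow P_j\longrightarrow P_k\longrightarrow P((j,k])\longrightarrow0.
\end{equation}

For $w\in\Sigma_s$, write $w[k]=\{w(1),\ldots,w(k)\}$. Then $M_{gw}=\bigoplus_kM_{w[k]}$ and $\cU_{gw}(J,K)=\cU_g(wJ,wK)$. Define
$$I_w^g:=\bigoplus_{k=1}^sP^g(w[k])\subseteq\Hom_{R[x]}(M_g,M_{gw}).$$
This is an $A_{gw}$-$A_g$-subbimodule, and $I_1^g=A_g$. Moreover,
\begin{equation}\label{eq:FI}
I_w^g\Lo_{A_g}M_g\simeq I_w^ge_s\simeq M_{gw}
\end{equation}
as $A_{gw}$-$R[x]$-bimodules. Composition of maps gives bimodule homomorphisms
\begin{equation}\label{eq:mult}
I_v^{gw}\otimes_{A_{gw}}I_w^g\longrightarrow I_{wv}^g.
\end{equation}

\begin{proposition}\label{prop:bimodules}
Let $v,w\in\Sigma_s$.
\begin{enumerate}
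\item For $\Theta\subseteq[s-1]$, the bimodule $I_{w_\Theta}^g$ is invertible and has projective dimension at most one over $A_g$. It is isomorphic to $\mu_\Theta A_g$ in $\per A_g$.
\item If $\ell(wv)=\ell(w)+\ell(v)$, then \eqref{eq:mult} induces an isomorphism $I_v^{gw}\Lo_{A_{gw}}I_w^g\simeq I_{wv}^g$.
\item $I_w^g$ is a tilting $A_g$-module of projective dimension at most one, with endomorphism algebra $A_{gw}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $k\in\Theta$, let $k_-<k<k_+$ be the nearest elements of $\{0,\ldots,s\}\setminus\Theta$. Lemma~\ref{lem:exchange} gives
$$0\longrightarrow P_k\longrightarrow P_{k_-}\oplus P_{k_+}\longrightarrow P([k_-]\cup(k,k_+])\longrightarrow0.$$
For $l\notin\Theta$, the generator $\gamma_{[k],[l]}$ of $\Hom(P_k,P_l)$ factors through $P_{k_-}$ if $l\leq k_-$, and through $P_{k_+}$ if $l\geq k_+$. So the first map is a left $\add(\bigoplus_{l\notin\Theta}P_l)$-approximation.

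The permutation $w_\Theta$ reverses the interval $(k_-,k_+]$. Hence the cokernel is $P(w_\Theta[k_-+k_+-k])$, while $w_\Theta[l]=[l]$ for $l\notin\Theta$. Thus $I:=I_{w_\Theta}^g$ has projective dimension at most one, and $\add I=\add\mu_\Theta A_g$. Being a silting complex and a module, $I$ is tilting.

By \eqref{eq:FI}, the composite
$$A_{gw_\Theta}\longrightarrow\End(I)\xrightarrow{\ F\ }\End_{R[x]}(M_{gw_\Theta})$$
is the identity. The second map is bijective by Corollary~\ref{cor:ff}(2), and so the first is too. Therefore $I$ is basic and invertible.

(2) By associativity and induction on $\ell(v)$, we may assume $v=s_i$. The length condition then means $w(i)<w(i+1)$. Composition gives maps
$$P^{gw}(K)\otimes_{A_{gw}}I_w^g\longrightarrow P^g(wK),$$
which are compatible with the maps $\gamma$. They are bijective for $K=[k]$, when $P^{gw}(K)$ is projective.

The only other summand of $I_{s_i}^{gw}$ belongs to $K=[i-1]\cup\{i+1\}$. Lemma~\ref{lem:exchange} resolves it by $P_i\to P_{i-1}\oplus P_{i+1}$. Tensoring this resolution with $I_w^g$ gives the first map of Lemma~\ref{lem:exchange} for the word $g$ and the sets
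$$L=w[i-1],\qquad J_1=\{w(i)\},\qquad J_2=\{w(i+1)\}.$$
That lemma applies because $w(i)<w(i+1)$. Hence the higher Tor groups vanish, and the map for $K$ is also bijective.

(3) By (1) and (2), the bimodule $I_w^g$ is a derived tensor product of invertible bimodules. So it is a tilting module with endomorphism algebra $A_{gw}$. If $\ell(ws_i)>\ell(w)$, then $I_{ws_i}^g$ is the image of $\mu_iA_{gw}$ under the equivalence $-\Lo I_w^g$, and so $I_{ws_i}^g<I_w^g$. Iterating and using (1), we get $I_w^g\geq I_{w_0}^g\geq A_g[1]$. Thus $\Ext^i_{A_g}(I_w^g,A_g)=0$ for $i\geq2$. Since $I_w^g$ has finite projective dimension, this dimension is at most one.
\end{proof}

\subsection{The equivalence attached to a braid}

For a word $b$ in the letters $\sigma_i^{\pm1}$, define an invertible complex $X_b^g$ of $A_{g\bar b}$-$A_g$-bimodules by
$$X_{\sigma_i}^g=I_{s_i}^g,\qquad X_{\sigma_i^{-1}}^g=(I_{s_i}^{gs_i})^{-1},\qquad X_{bb'}^g=X_{b'}^{g\bar b}\Lo_{A_{g\bar b}}X_b^g.$$
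Proposition~\ref{prop:bimodules}(2), applied to all permutations of $g$, shows that the braid relations hold. Hence $X_b^g$ depends, up to isomorphism, only on $b\in\Br_s$, and $X_{\sigma_w}^g\simeq I_w^g$. In particular, the gap exchanges along any reduced expression of $w$ compose to the same functor $-\Lo I_w^g$. This is the coherence statement asked for in \cite{HMZZ}.

Put
$$\Phi_b=-\Lo_{A_{g\bar b}}X_b^g:\per A_{g\bar b}\xrightarrow{\ \sim\ }\per A_g,\qquad T_b=\Phi_b(A_{g\bar b}),\qquad T_b^k=\Phi_b(P_k).$$
We index the summands $T_b^k$ of $T_b$ by $k$.

\begin{lemma}\label{lem:Tb}
Let $b\in\Br_s$.
\begin{enumerate}
\item $F_g\Phi_b\simeq F_{g\bar b}$. Hence $T_b\in\cS_g$ and $FT_b^k\simeq M(q_k(g\bar b))$. Also $T_b^s\simeq P_s$.
\item $T_{b\Delta_\Theta}\simeq\mu_\Theta T_b$ for $\Theta\subseteq[s-1]$. In particular, $T_{b\sigma_i}\simeq\mu_iT_b$.
\item There is a triangle $T_b\to Q\to T_{b\Delta}\to T_b[1]$ with $Q\in\add P_s$.
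\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $b=\sigma_i$, the isomorphism of functors follows from \eqref{eq:FI}, and $\Phi_b(P_s)=P^g([s])=P_s$. Both properties pass to inverses and composites.

(2) Apply $\Phi_b$ to Proposition~\ref{prop:bimodules}(1) for the word $g\bar b$.

(3) Add the sequences \eqref{eq:interval} for $1\leq j<k=s$ and a split sequence with both end terms $P_s$. This gives $0\to A_h\to P_s^{s+1}\to I_{w_0}^h\to0$ for every word $h$. Take $h=g\bar b$ and apply $\Phi_b$.
\end{proof}

\section{Tilting complexes and derived equivalence classes}\label{sec:tilting}

We show that the complexes $T_b$ are, up to shift, all the basic tilting complexes, and that they are pairwise nonisomorphic. Theorem~\ref{thm:A} then follows block by block.

\begin{theorem}\label{thm:tilting}
The map $b\mapsto T_b$ is a bijection $\Br_s\to\cS_g$, and $T_b\geq T_{b'}$ if and only if $b\preceq b'$. Consequently, every basic tilting complex over $A_g$ is isomorphic to $T_b[m]$ for a unique pair $(b,m)\in\Br_s\times\Z$.
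\end{theorem}

\begin{proof}
\emph{Step 1. If $U\in\cS_g$ and $U\leq T_b$, then $U\simeq T_{by}$ for a positive braid $y$.}
The interval $[U,T_b]$ is finite by Theorem~\ref{thm:discrete}, and we use induction on its size. By Lemma~\ref{lem:Tb}(1), we may apply $\Phi_b^{-1}$ and replace $g$ by $g\bar b$. So assume $b=1$ and $U<A_g$. Then $U$ lies below a lower cover of $A_g$, that is, $U\leq\mu_iA_g$ for some $i\in[s]$.

Suppose that $i=s$. By Lemma~\ref{lem:meet}, the module $H^0(U)$ is a quotient of a direct sum of modules $P_k$ with $k<s$. It is therefore annihilated by the central element $f^{r-1}$. But $H^0(U)e_s=H^0(FU)$ has the summand $M(r)$ by Lemma~\ref{lem:shape}(3), a contradiction. Hence $i<s$ and $U\leq T_{\sigma_i}$, and the induction hypothesis applies.

\emph{Step 2. Surjectivity.}
Let $U\in\cS_g$. By \eqref{eq:Fe}, we have $\Hom(P_s,U[i])=0$ for $i\geq1$. So Lemma~\ref{lem:Tb}(3) gives $\Hom(T_b,U[i])\simeq\Hom(T_{b\Delta},U[i+1])$ for all $b$ and all $i\geq1$. It follows that
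$$\Hom(T_{\Delta^{-k}},U[i])\simeq H^{i+k}(U)\qquad(i\geq1,\ k\geq0).$$
For large $k$ these groups all vanish. Thus $U\leq T_{\Delta^{-k}}$, and Step~1 applies.

\emph{Step 3. Injectivity.}
Any two braids can be written as $\Delta^{-k}y$ and $\Delta^{-k}y'$ with $y,y'$ positive. It therefore suffices to prove the following for all $b$: if $y,y'$ are positive and $U:=T_{by}\simeq T_{by'}$, then $y=y'$. We use induction on the size of $[U,T_b]$.

Mutation is strictly decreasing, so if one of $y,y'$ is trivial, then both are. Otherwise write $y=\sigma_iy_1$ and $y'=\sigma_jy_1'$ with $y_1,y_1'$ positive, and put $\Theta=\{i,j\}$ (possibly $i=j$). Then $U\leq\mu_iT_b$ and $U\leq\mu_jT_b$. By Lemmas~\ref{lem:meet} and~\ref{lem:Tb}(2), we get $U\leq T_{b\Delta_\Theta}$. Step~1 gives $U\simeq T_{b\Delta_\Theta z}$ with $z$ positive.

The braids $y_1$ and $\sigma_i^{-1}\Delta_\Theta z$ are positive, and both lead from $T_{b\sigma_i}$ to $U$. They are equal by induction, so $y=\Delta_\Theta z$. In the same way $y'=\Delta_\Theta z$.

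\emph{Step 4. The order.}
If $b\preceq b'$, then $T_b\geq T_{b'}$ by Lemma~\ref{lem:Tb}(2). The converse follows from Steps~1 and~3. The last assertion of the theorem follows from Lemma~\ref{lem:shape}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The implication (3)~$\Rightarrow$~(1) is part of Rickard's theorem. For the other implications, identify $\per A$ with $\prod_{f\in\Irr(c)}\per A_{g_c(f)}$ by a Morita equivalence. Note that there are no nonzero homomorphisms between primary $R[x]$-modules belonging to different polynomials.

(1)~$\Rightarrow$~(2). Write $B\simeq\End(T)$, where $T=\bigoplus_fT_f$ is a tilting complex and $T_f$ is its component in the block of $f$. Fix $f$ and put $g=g_c(f)$. By Theorem~\ref{thm:tilting}, the complex $T_f$ is a shift of $\bigoplus_k(T_b^k)^{\oplus n_k}$ for some braid $b$ and some integers $n_k\geq1$. Since $\Phi_b$ is an equivalence,
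$$\End(T_f)\simeq\End_{R[x]}(V_f),\qquad\text{where }V_f=\bigoplus_kM(q_k(g\bar b))^{\oplus n_k}.$$
Thus $B\simeq\End_{R[x]}(\bigoplus_fV_f)$. Take for $d$ a matrix of the action of $x$ on $\bigoplus_fV_f$.

(2)~$\Rightarrow$~(3). Fix $f$, and write $g=g_c(f)$ and $g_d(f)=gw$. Let $n_k$ be the multiplicity of $f^{q_k(gw)}$ as an elementary divisor of $d$. By Proposition~\ref{prop:bimodules}(3), the module $\bigoplus_kP^g(w[k])^{\oplus n_k}$ is tilting of projective dimension at most one. Its endomorphism algebra is the $f$-primary block of $S_m(d,R)$. The direct sum of these modules over all $f$ has the required properties.
\end{proof}

\begin{corollary}\label{cor:count}
The basic algebras derived equivalent to $A_g$ are exactly the $A_{gw}$ with $w\in\Sigma_s$. If the value $a$ occurs $m_a$ times in $g$, they form $s!/\prod_am_a!$ isomorphism classes.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:A} with the fact that $A_h$ determines $h$.
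\end{proof}

Theorem~\ref{thm:tilting} also locates the tilting modules of every projective dimension. The first assertion below extends the main result of \cite{Ge}. The second recovers the weak-order description in \cite[Theorem~1.2]{HMZZ}, since the positive divisors of $\Delta$ are the braids $\sigma_w$.

\begin{corollary}\label{cor:modules}
The basic tilting $A_g$-modules are the $T_b$ with $1\preceq b\preceq\Delta^2$. Those of projective dimension at most one are the $T_b$ with $1\preceq b\preceq\Delta$.
\end{corollary}

\begin{proof}
A basic tilting module lies in $\cS_g$ by \eqref{eq:Fe}. The complex $T_b$ is a module exactly when $\Hom(A_g,T_b[i])$ and $\Hom(T_b,DA_g[i])$ vanish for all $i>0$. So for the first assertion it suffices to prove $DA_g\simeq T_{\Delta^2}$.

As $\cO\simeq D\cO$, the module $P_s\simeq DM_g$ is injective. Taking $U=U'=M_g$ in \eqref{eq:four} gives an exact sequence
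$$0\longrightarrow A_g\longrightarrow Q\longrightarrow Q\longrightarrow DA_g\longrightarrow0$$
with $Q=\End_R(M_g)\in\add P_s$. Every monomorphism into $Q$ is a left $\add P_s$-approximation. Applying $\mu_{[s-1]}$ twice to $A_g$ therefore gives $DA_g$, and Lemma~\ref{lem:Tb}(2) yields $DA_g\simeq T_{\Delta^2}$.

Finally, $P_s\in\add T_b$. So the triangle $A_g\to P_s^{s+1}\to T_\Delta\to A_g[1]$ shows that $T_b\geq T_\Delta$ if and only if $T_b\geq A_g[1]$. This proves the second assertion.
\end{proof}

\section{Silting complexes of centralizer matrix algebras}\label{sec:silting}

In this section we finish the proof of Theorem~\ref{thm:B}. The idea is to turn an arbitrary silting complex into a tilting complex by successive extensions, in the spirit of the universal extensions used in \cite{HP}.

For $\lambda\in\Z^s_\geq$ and $k\in[s]$, let $\hat k$ be the number of indices $j$ with $\lambda_j>\lambda_k$. Thus $\hat k<k$. We call a maximal interval on which $\lambda$ is constant a \emph{segment}; the segment containing $k$ starts at $\hat k+1$. Define
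$$T_{b,\lambda}:=\bigoplus_{k=1}^s\Phi_b\bigl(P^{g\bar b}((\hat k,k])\bigr)[\lambda_k].$$
By \eqref{eq:interval}, the $k$th summand is a shift of the cone of a morphism $T_b^{\hat k}\to T_b^k$, where $T_b^0=0$. If $\lambda=(m,\ldots,m)$, then $T_{b,\lambda}=T_b[m]$.

\begin{theorem}\label{thm:silting}
The map $(b,\lambda)\mapsto T_{b,\lambda}$ is a bijection $\Br_s\times\Z^s_\geq\to\silt A_g$. Moreover, with $h=g\bar b$,
$$\End(T_{b,\lambda})\simeq\End_\cD\Bigl(\bigoplus_{k=1}^sM\bigl(q_k(h)-q_{\hat k}(h)\bigr)[\lambda_k]\Bigr).$$
\end{theorem}

\begin{proof}
\emph{Step 1. The complex $T_{b,\lambda}$ is basic and silting.}
Put $C_k=P^h((\hat k,k])$. For $j\leq\hat l$ we have
\begin{equation}\label{eq:orth}
\Hom(P_j,C_l)=\cU_h([j],(\hat l,l])=0.
\end{equation}
We compute $\Ext^*(C_k,C_l)$ from the resolution \eqref{eq:interval}. If $\lambda_k>\lambda_l$, then $k\leq\hat l$, and it vanishes in all degrees. If $\lambda_k=\lambda_l$, then $\hat k=\hat l$, and it vanishes in positive degrees. If $\lambda_k<\lambda_l$, it vanishes in degrees at least two. Hence $\bigoplus_kC_k[\lambda_k]$ is presilting. It is silting, since \eqref{eq:interval} shows inductively that every $P_k$ lies in its thick closure. So $T_{b,\lambda}$ is silting too.

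By Lemma~\ref{lem:Tb}(1), the functor $F$ sends the $k$th summand of $T_{b,\lambda}$ to $M(q_k(h)-q_{\hat k}(h))[\lambda_k]$. These objects are indecomposable and pairwise nonisomorphic. Corollary~\ref{cor:ff}(2) now gives basicness and the formula for the endomorphism algebra.

\emph{Step 2. Orthogonality in an arbitrary silting complex.}
Let $T\in\silt A_g$. By Lemma~\ref{lem:shape}(1) and Corollary~\ref{cor:ff}(2), we can write
$$T=\bigoplus_{k=1}^sU_k[\lambda_k],\qquad FU_k\simeq M(a_k),$$
where $\lambda\in\Z^s_\geq$ and the $a_k$ increase strictly on each segment. We claim that
\begin{equation}\label{eq:semi}
\Hom(U_j,U_k[i])=0\qquad\text{for }j\leq\hat k\text{ and all }i\in\Z.
\end{equation}
Indeed, this group is a direct summand of $\Hom(T,T[t])$ with $t=i+\lambda_j-\lambda_k$. If $t>0$, it vanishes. If $t\leq0$, then $i<0$, and Corollary~\ref{cor:ff}(2) identifies it with $\Hom_\cD(M(a_j),M(a_k)[i])=0$.

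\emph{Step 3. Construction of a tilting complex.}
Put $W_0=0$ and $p_0=0$. Proceeding one segment at a time, we construct triangles
\begin{equation}\label{eq:glue}
W_{\hat k}\longrightarrow W_k\longrightarrow U_k\xrightarrow{\ \xi_k\ }W_{\hat k}[1]
\end{equation}
such that $FW_k\simeq M(p_k)$ with $p_k=p_{\hat k}+a_k$, and such that the direct sum of the $W_k$ constructed so far is presilting. On the first segment we take $W_k=U_k$.

Suppose that $W_1,\ldots,W_m$ have been constructed, where $m\geq1$, and let $(m,m']$ be the next segment. Then $p_1<\cdots<p_m$, and $W_1,\ldots,W_m$ generate the same thick subcategory as $U_1,\ldots,U_m$. Let $j\leq m$ and $k\in(m,m']$. By \eqref{eq:semi} and Corollary~\ref{cor:ff}(1), for all $i$ we have
\begin{equation}\label{eq:WU}
\Hom(W_j,U_k[i])=0,\qquad F:\Hom(U_k,W_j[i])\xrightarrow{\ \sim\ }\Ext^i_{R[x]}(M(a_k),M(p_j)).
\end{equation}
Choose $\xi_k:U_k\to W_m[1]$ such that $F\xi_k$ is the class of an extension
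$$0\longrightarrow M(p_m)\longrightarrow M(p_m+a_k)\longrightarrow M(a_k)\longrightarrow0,$$
and define $W_k$ by \eqref{eq:glue}. Then $FW_k\simeq M(p_k)$. To check the presilting condition, let $i>0$, $j\leq m$ and $k,l\in(m,m']$.

First, \eqref{eq:glue} and \eqref{eq:WU} give $\Hom(W_j,W_k[i])\simeq\Hom(W_j,W_m[i])=0$.

Second, there is an exact sequence
$$\Hom(W_m,W_j[i-1])\longrightarrow\Hom(U_k,W_j[i])\longrightarrow\Hom(W_k,W_j[i])\longrightarrow0.$$
For $i\geq2$, the middle term vanishes by \eqref{eq:WU}. For $i=1$, Corollary~\ref{cor:ff}(2) and \eqref{eq:WU} identify the first map with the surjection of Lemma~\ref{lem:ext}, because $p_j\leq p_m$. Hence $\Hom(W_k,W_j[i])=0$.

Third, \eqref{eq:WU} gives $\Hom(W_k,U_l[i])\simeq\Hom(U_k,U_l[i])$, which is zero as $\lambda_k=\lambda_l$. We have just shown that $\Hom(W_k,W_m[i])=0$. The triangle defining $W_l$ then gives $\Hom(W_k,W_l[i])=0$.

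This completes the construction.

\emph{Step 4. Surjectivity.}
The complex $W=\bigoplus_{k=1}^sW_k$ is silting, and $FW\simeq\bigoplus_kM(p_k)$ with $p_1<\cdots<p_s$. By Corollary~\ref{cor:ff}(2) it is basic, so $W\in\cS_g$. Theorem~\ref{thm:tilting} gives $W\simeq T_b$ for some $b$. Comparing lengths, we get $W_k\simeq T_b^k$.

Both $U_k$ and $\Phi_b(P^{g\bar b}((\hat k,k]))$ are cones of morphisms $W_{\hat k}\to W_k$ that $F$ sends to injections $M(p_{\hat k})\to M(p_k)$. Two such injections differ by an automorphism of $M(p_k)$. Since $F$ is fully faithful on $\add W$, the two morphisms differ by an automorphism of $W_k$. Their cones are isomorphic, and so $T\simeq T_{b,\lambda}$.

\emph{Step 5. Injectivity.}
Suppose that $T_{b,\lambda}\simeq T_{b',\lambda'}$. Applying $F$ shows that $\lambda=\lambda'$ and that the $k$th summands are isomorphic for each $k$. Write this summand as $U_k[\lambda_k]$. We prove $T_b^k\simeq T_{b'}^k$ by induction on $k$.

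If $\hat k=0$, both objects are isomorphic to $U_k$. Otherwise put $Y=T_b^{\hat k}\simeq T_{b'}^{\hat k}$. The two objects are then the shifted cones of morphisms $\xi,\xi':U_k\to Y[1]$. The extensions $F\xi$ and $F\xi'$ have cyclic middle terms. By Lemma~\ref{lem:ext} they differ by an automorphism of $FY$, which lifts to $Y$ by Corollary~\ref{cor:ff}(2). By \eqref{eq:orth}, we have $\Hom(Y,U_k[i])=0$ for all $i$, so $F$ is injective on $\Hom(U_k,Y[1])$ by Corollary~\ref{cor:ff}(1). Thus $\xi$ and $\xi'$ differ by an automorphism of $Y$, and $T_b^k\simeq T_{b'}^k$.

Therefore $T_b\simeq T_{b'}$, and $b=b'$ by Theorem~\ref{thm:tilting}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Silting-discreteness is Theorem~\ref{thm:discrete}, and (1) is Theorem~\ref{thm:silting}. Statement (2) follows from Lemma~\ref{lem:shape}(2). Statement (3) follows from the definition of $T_b$ and Theorem~\ref{thm:tilting}.
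\end{proof}

\begin{remark}
Suppose that $R$ is algebraically closed. For a silting-discrete algebra, every bounded t-structure on the bounded derived category comes from a silting complex, and the space of stability conditions is contractible (see \cite{PSZ}). So Theorem~\ref{thm:B} also classifies the bounded t-structures of every centralizer matrix algebra, and shows that its stability space is contractible.
\end{remark}

\section{Derived Picard groups}\label{sec:picard}

It remains to compute $\DPic(A_g)$. We begin with the outer automorphisms.

An automorphism $\varphi\in\Aut_R(\cO)$ preserves every ideal of $\cO$. It therefore induces a $\varphi$-semilinear bijection of $M(a)$ for each $a\leq r$. For every permutation $h$ of $g$, we obtain such a bijection of $M_h$, and conjugation by it defines an automorphism $\varphi_h$ of $A_h$.

\begin{lemma}\label{lem:out}
The map $\varphi\mapsto\varphi_g$ induces an isomorphism $\Aut_R(\cO)\simeq\Out(A_g)$.
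\end{lemma}

\begin{proof}
The automorphism $\varphi_g$ acts on the center $\cO$ as $\varphi$. So it suffices to show that an automorphism $\alpha$ of $A_g$ fixing the center is inner. The left module $M_g\simeq A_ge_s$ is the only indecomposable projective whose endomorphism ring has dimension $\delta r$. It is therefore isomorphic to its twist by $\alpha$. This means that there is an $R$-linear bijection $u$ of $M_g$ with $ua=\alpha(a)u$ for all $a\in A_g$. Taking for $a$ the action of $x$ shows that $u\in A_g$. Hence $\alpha$ is inner.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The first assertion is Proposition~\ref{prop:bimodules}.

For $b\in\Br_g$, the complex $X_b^g$ belongs to $\DPic(A_g)$, and $b\mapsto(X_b^g)^{-1}$ is a group homomorphism. Let $Y\in\DPic(A_g)$. In $\per A_g$, it is a tilting complex with endomorphism algebra $A_g$, and hence it is basic. By Theorem~\ref{thm:tilting}, it is isomorphic there to $T_b[m]$ for a unique pair $(b,m)$. Then $A_{g\bar b}\simeq A_g$, so $b\in\Br_g$. By \cite[Proposition~2.3]{RZ} and Lemma~\ref{lem:out}, it follows that
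$$Y\simeq{}_{\varphi_g}A_g\Lo_{A_g}X_b^g[m]$$
for a unique triple $(m,b,\varphi)\in\Z\times\Br_g\times\Aut_R(\cO)$.

The shift is central, so it remains to show that the first two factors commute. Let $h$ be a permutation of $g$. Conjugation by the semilinear bijections above acts on $\Hom_{R[x]}(M_h,M_{hw})$. It preserves $I_w^h$, because this subspace is defined by requiring images to lie in prescribed ideals. Hence $I_w^h$ is isomorphic to its twist by the pair $(\varphi_{hw},\varphi_h)$. This property passes to inverses and derived tensor products. So for $b\in\Br_g$, the complex $X_b^g$ is isomorphic to its twist by $(\varphi_g,\varphi_g)$. This is the required commutation.
\end{proof}

\begin{remark}
An invertible complex permutes the blocks of an algebra. Suppose that the blocks of a centralizer matrix algebra $A$ fall into derived equivalence classes with representatives $A_1,\ldots,A_t$ and multiplicities $m_1,\ldots,m_t$. Then $\DPic(A)\simeq\prod_i\DPic(A_i)\wr\Sigma_{m_i}$, and Theorem~\ref{thm:C} computes each factor.
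\end{remark}

\begin{example}
Let $f=x$ and $g=(1,2,3)$, so that $A_g$ is the centralizer of a nilpotent matrix with Jordan blocks of sizes $1,3,6$. In \cite[Section~5]{HMZZ}, six algebras are realized by tilting $A_g$-modules. They have Jordan types
$$(1,3,6),\quad(2,3,6),\quad(1,4,6),\quad(2,5,6),\quad(3,4,6),\quad(3,5,6).$$
By Corollary~\ref{cor:count}, no other basic algebra is derived equivalent to $A_g$. The basic tilting complexes are indexed by $\Br_3\times\Z$. Since the three gaps are distinct, $\Br_g$ is the pure braid group $\mathrm{PBr}_3$, and
$$\DPic(A_g)\simeq\Z\times\mathrm{PBr}_3\times\Aut_R(R[x]/(x^6)).$$
\end{example}

\end{document}
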